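# The Colmez product formula over function fields, and an Euler product for CM periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartl and Singh conjectured that the periods of an $A$-motive with complex multiplication satisfy a regularized product formula, the function field analogue of Colmez's conjecture. The formula was known for Drinfeld modules. We prove it for arbitrary CM types and arbitrary separable CM fields, over any global function field. It is the absolute value of a stronger identity, which expresses the normalized period itself, up to a root of unity, as a regularized Euler product.

## 1. Introduction

### 1.1. Previous results

Colmez [Co] conjectured that a regularized product, over all places, of the absolute values of the periods of a CM abelian variety equals $1$. Hartl and Singh posed the analogous problem for $A$-motives in [HS1, §1] and stated it as a conjecture in [HS2]. To my knowledge, the best previous results are the following.

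* Hartl and Singh computed the factors at all finite places and proved the formula for the Carlitz motive [HS1]. They treated an example of genus one in [HS2].
* For motives of Drinfeld modules, the conjecture is equivalent to a formula for the Taguchi height [HS2]. Wei [W1] proved that formula through a Kronecker limit formula. In this case the CM type consists of a single embedding.
* For the periods themselves, Wei [W2] proved a Chowla–Selberg formula. It holds up to algebraic factors, for $A=\mathbb F_q[t]$ and CM fields contained in cyclotomic function fields. A $v$-adic version is in [W3]. For rank one Drinfeld modules there are exact product formulas of Gekeler and Hayes [Go, §7.10].
* Feng, Yun and Zhang [FYZ] proved a different analogue of Colmez's conjecture. It concerns volumes of moduli of shtukas and $L$-values at $s\ge2$, rather than periods.

Theorem A below proves the product formula for all CM types. Theorem B determines the normalized period up to a root of unity, with no abelian hypothesis.

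### 1.2. Setting

Let $k$ be a global function field with constant field $\mathbb F_q$. Fix a place $\infty$, and let $A$ be the ring of functions regular away from it. For each place $v$, let $q_v=q^{\deg v}$, and let $\mathbb C_v$ be a completed algebraic closure of $k_v$. A uniformizer $z$ of $k_v$ has $v(z)=1$ and $|z|_v=q_v^{-1}$.

Let $K/k$ be a finite Galois extension with group $G$. Fix an embedding $K\subset\mathbb C_v$ for every $v$, and let $G_\infty\subset G$ be the decomposition group at $\infty$. Let $E/k$ be a separable field extension of degree $r$ such that $H=\operatorname{Hom}_k(E,K)$ has $r$ elements. Write $O_E,O_K$ for the integral closures of $A$, and $\operatorname{Nm}$ for norms down to $k$.

Let $\sigma=\mathrm{id}\otimes\mathrm{Frob}_q$. An *$A$-motive* over $K$ is a finite locally free $A\otimes_{\mathbb F_q}K$-module $M$ with an isomorphism $\tau:\sigma^*M\dashrightarrow M$ defined away from the diagonal point. We assume throughout:

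> $M$ has rank $r$ and $O_E\subset\operatorname{End}(M)$. It has good reduction at all primes of $O_K$, and its conjugates $M^\eta$, for $\eta\in G$, are uniformizable.

This is the setting in which [HS1] defines the product. There $E$ may be a product of fields, but each period involves only one factor.

The module $M$ is projective over $O_E\otimes K$. Its rank is constant, because $\sigma$ permutes the components transitively, so $M$ is invertible. Each $\varphi\in H$ is a $K$-point of $\operatorname{Spec}(O_E\otimes K)$. The divisor of $\tau$ is the *CM type* $\Phi=\sum_\varphi d_\varphi\varphi$.

For each $\psi\in H$, choose $\omega_\psi\neq0$ in the fibre of $\sigma^*M$ at $\psi$. This fibre is the $\psi$-eigenline of de Rham cohomology. For each $\eta\in G$, choose a nonzero cycle $u_\eta\in H_{1,\mathrm B}(M^\eta,k)$. These choices give periods $\langle\omega_\psi^\eta,u_\eta\rangle_v$ at all places [HS1, §1]. Their definitions are recalled in §3 and §6.

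Define $\lambda_\eta\in H^1_{\mathrm B}(M^\eta,k)$ and a fractional $O_E$-ideal $\mathfrak c_\eta$ by
$$u_\eta(b\lambda_\eta)=\operatorname{Tr}_{E/k}(b)\quad(b\in E),\qquad H^1_{\mathrm B}(M^\eta,A)=\mathfrak c_\eta^{-1}\lambda_\eta .$$

For $\Psi=\sum c_\psi\psi\in\mathbb Q[H]$, put $w=w(\Psi)=\frac1r\sum c_\psi$ and
$$x_v=\frac1{|G|}\sum_{\eta,\psi}c_\psi\log\bigl|\langle\omega^\eta_\psi,u_\eta\rangle_v\bigr|_v,\qquad 
a(g)=\frac1{|G|}\sum_{\eta,\psi}c_\psi\,d_{\eta^{-1}g\eta\psi}.$$
Then $a$ is a class function on $G$. Put $a^*(g)=a(g^{-1})$.

Let $a(\mathrm{Fr}_v^j)$ be the mean of $a$ over the inertia coset of the $j$-th power of arithmetic Frobenius. Set
$$Z_v(a,s)=\sum_{j\ge1}a(\mathrm{Fr}_v^j)q_v^{-js},\qquad Z^\infty(a,s)=-\sum_{v\ne\infty}Z_v(a,s)\log q_v .$$
For a character, $Z^\infty$ is the logarithmic derivative of the Artin $L$-function without its factor at $\infty$. Let $\mu_v(a)$ be the Artin conductor exponent, extended linearly.

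The regularization of $\sum_vx_v$ in [HS1, Convention 1.4] is
$$\Sigma=x_\infty-Z^\infty(a^*,0)-\sum_{v\ne\infty}\mu_v(a)\log q_v+\sum_{v\ne\infty}\bigl(x_v+Z_v(a,1)\log q_v\bigr).\tag{1}$$
The product formula is the assertion $\Sigma=0$.

### 1.3. The product formula

As over number fields, $\Sigma$ depends on the cycles unless it is normalized. Colmez takes cycles compatible with complex conjugation, and he pairs each embedding with its conjugate. We use the direct analogues of these two conditions.

* An element $\gamma\in\operatorname{Gal}(k_\infty^{\rm sep}/k_\infty)$ with image $\delta\in G_\infty$ carries the Betti realization of $M^\eta$ to that of $M^{\delta\eta}$. The family $(u_\eta)$ is **compatible** if $\gamma u_\eta$ and $u_{\delta\eta}$ always differ by a root of unity of $E$.
* The element $\Psi$ is **balanced** if, for all $\eta\in G$,
$$\sum_{\delta\in G_\infty}\delta\eta\Psi=|G_\infty|\,w\sum_{\varphi\in H}\varphi .$$

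If $E$ has a single place above $\infty$, then every $\Psi$ is balanced, in particular every single embedding $\psi$. The element $\sum_\psi\psi$ is always balanced.

**Theorem A.** *Let $\Psi$ be balanced. Then $Z^\infty(a^*,s)$ has no pole at $s=0$. Compatible families exist, and for each of them*
$$\Sigma=0 .$$
*For an arbitrary family of cycles,*
$$\Sigma=\frac1{|G|}\sum_{v\ne\infty}\sum_{\eta,\psi}(c_\psi-w)\,v\bigl(\eta\psi(\mathfrak c_\eta)\bigr)\log q_v .\tag{2}$$

We work from the definitions of [HS1] and do not rely on the particular normalization chosen in [HS2]. Formula (2) gives the value for every choice of cycles. It vanishes for all choices if $\Psi=\sum_\psi\psi$. It also vanishes for all choices after averaging over the embeddings $K\subset\mathbb C_v$ at the finite places.

Proposition 8 shows that the balancing condition is necessary, and that it excludes none of the class functions $a$.

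### 1.4. An exact formula for the period

An absolute value in $\mathbb C_\infty$ records only one rational number. Our second theorem determines the period itself.

The group $V=\mathbb C_\infty^\times/\overline{\mathbb F}_q^\times$ is Hausdorff and uniquely divisible, and rational powers are continuous on it. Let $\mathfrak a$ be a fractional ideal of $A$, with rational exponents allowed. Choose $m\geq1$ with $\mathfrak a^m=(\alpha)$, and put $[\mathfrak a]=\alpha^{1/m}\in V$. This is well defined, and $|[\mathfrak p_v]|_\infty=q_v$.

The good model of $M$ defines an $O_K$-lattice $L_{1,\psi}$ in $K\omega_\psi$ (see §3). Define the fractional ideal $(\omega_\psi)$ by $O_K\omega_\psi=(\omega_\psi)L_{1,\psi}$. The *normalized period* $\Omega\in V$ is given by
$$\Omega^{|G|}=\prod_\eta[\operatorname{Nm}\mathfrak c_\eta]^{w}\cdot\prod_\psi\left(\frac{\prod_\eta\langle\omega_\psi^\eta,u_\eta\rangle_\infty}{[\operatorname{Nm}(\omega_\psi)]}\right)^{c_\psi}.\tag{3}$$

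We regularize infinite products by finite Nørlund means. Let $(\xi_n)$ be a sequence in $V$ with partial products $\pi_n$. Write $\prod^{\rm reg}\xi_n=\xi$ if there is a polynomial $P=\sum P_iT^i\in\mathbb Z[T]$ with $P(1)\ne0$ and
$$\lim_{n\to\infty}\prod_i\pi_{n+i}^{P_i}=\xi^{P(1)} .$$
This property passes from $P$ to its multiples, so $\xi$ is unique. A convergent product keeps its usual value.

**Theorem B.** *Let $\Psi$ be balanced and $(u_\eta)$ compatible. Put*
$$\mathfrak m_n=\prod_{v\ne\infty,\ \deg v\mid n}\mathfrak p_v^{\,a^*(\mathrm{Fr}_v^{n/\deg v})}.$$
*Then*
$$\Omega={\prod_{n\ge1}}^{\rm reg}[\mathfrak m_n]^{-1}\qquad\text{in }\mathbb C_\infty^\times/\overline{\mathbb F}_q^\times .$$
*In particular, $\Omega$ depends only on the class function $a$. One may take for $P$ the explicit polynomial $P_E$ of (5).*

Formally, the right side is $\exp Z^\infty(a^*,0)$, with each real number $q_v$ replaced by $[\mathfrak p_v]$.

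### 1.5. Method

Khaochim and Papanikolas [KP] construct rigid analytic trivializations of Drinfeld modules as follows. They find an algebraic change of basis $B$ after which the Frobenius matrix $F$ satisfies $\|F-1\|<1$. The trivialization is then $B\,F\,F^{(1)}F^{(2)}\cdots$. Related products of twists of shtuka functions appear in [GP] and [BCPW].

We apply this idea globally. After replacing $M$ by a tensor product $\bigotimes_i(\sigma^{i*}M)^{\otimes P_i}$ over $O_E\otimes K$, with $P(1)\neq0$, a single $B$ works for all conjugates and is an integral basis at all finite primes.

We then introduce the periods $\Omega_n$ of all Frobenius twists of $M$. The ratio $\Omega_{n+1}/\Omega_n$ is $[\mathfrak m_n]$, while the product expansion shows that $\prod_i\Omega_{n+i}^{P_i}\to1$. Both theorems follow.

## 2. A global model and a global basis

Let $X$ and $Y$ be the smooth projective curves with function fields $E$ and $K$. Put
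$$X^\circ=\operatorname{Spec}O_E,\qquad S=X\times_{\mathbb F_q}Y,\qquad S^\circ=\operatorname{Spec}(O_E\otimes O_K).$$
The map $\sigma$ acts through the factor $Y$. For a function $h$, write
$$h^{(n)}=\sigma^{n*}h,\qquad h^{P(\sigma)}=\prod_i(h^{(i)})^{P_i}.$$
For $\varphi\in H$, let $\varphi^{(n)}$ be the point $b\mapsto\varphi(b)^{q^n}$. Let $\Gamma_\varphi\subset S$ be the graph of $\varphi$, and put $\Gamma_\Phi=\sum d_\varphi\Gamma_\varphi$.

Let $\mathbb F_{q^e}$ be the constant field of $E$. It embeds in $K$, so $S$ has $e$ components. They are permuted cyclically by $\sigma$, and each has smooth, geometrically irreducible fibres over $Y$. Call a divisor *vertical* if it is supported in closed fibres of $S\to Y$. Then
$$\sigma^{e*}=q^e\quad\text{on vertical divisors.}\tag{4}$$
In particular, $1-\sigma^*$ is bijective on the vertical $\mathbb Q$-divisors over each point of $Y$.

**Lemma 1.** *There are a $\mathbb Q$-divisor $D$ and an invertible rational function $f$ on $S$ with the following properties.*

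1. *$M=\mathcal O(D)|_{X_K^\circ}$, with $\tau(\sigma^*h)=fh^{(1)}$.*
2. *$D|_{X_K}$ has total degree $0$.*
3. *$\operatorname{div}f+D-\sigma^*D=\Gamma_\Phi+\Delta$, where $\Delta$ is supported on $(X\smallsetminus X^\circ)\times Y$.*
4. *$D|_{S^\circ}$ has integer coefficients, and $\mathcal M=\mathcal O(D)|_{S^\circ}$ is the good model of $M$ at every prime of $O_K$.*

*Proof.* Trivialize $M$ at the generic points. This identifies $M$ with the sheaf of a divisor on $X_K^\circ$ and defines $f$. Add a rational multiple of a point at infinity to make the total degree zero, and take the closure in $S$. Now properties 1 and 2 hold, and property 3 holds up to a vertical divisor. By (4), adding a vertical $\mathbb Q$-divisor to $D$ removes this error.

For property 4, let $R$ be a completion of $O_K$, and let $\mathcal M'$ be a good model over $A\otimes R$. At the generic point of the special fibre, $\tau$ is an isomorphism. The norm $\rho$ of a nonzero endomorphism of $M$ at that point therefore satisfies $\rho=\rho^q$, so $\rho=1$. Hence endomorphisms preserve $\mathcal M'$ in codimension one, and so everywhere.

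Thus $\mathcal M'$ is a reflexive module of rank one over the regular ring $O_E\otimes R$. It equals $\mathcal O(D')$ for a divisor $D'$ with $D'-D$ vertical. For both $D$ and $D'$, the divisor of $\tau$ has no vertical part. So $(1-\sigma^*)(D'-D)=0$, and $D'=D$. ∎

Let $\chi(T)$ be the characteristic polynomial of the $q$-Frobenius of the abelian variety $\operatorname{Pic}^0_{X/\mathbb F_q}$. By Weil, $\chi$ annihilates this endomorphism, and $\chi(1)=\#\operatorname{Pic}^0(\mathbb F_q)\neq0$.

Let $N$ be the least common multiple of the degrees over $\mathbb F_q$ of the places of $E$ above $\infty$. Put $C_m=1+T+\dots+T^{m-1}$ and
$$P_E=(T^e-q^e)\,C_e\,C_N\,\chi .\tag{5}$$
Then $P_E(1)\ne0$.

**Lemma 2.** *For some positive integer multiple $P$ of $(T^e-q^e)C_e\chi$, there is an invertible rational function $B$ on $S$ with*
$$P(\sigma^*)D=-\operatorname{div}B .$$

*Proof.* Choose $\nu\geq1$ such that $\nu D$ has integer coefficients. On $X_K$, the map $\sigma^*$ preserves degrees and permutes the components cyclically. By Lemma 1(2), $\nu C_e(\sigma^*)D$ therefore has degree zero on each component.

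On $\operatorname{Pic}^0(K)$, the map $\sigma^*$ is the Frobenius endomorphism. Hence $\nu(\chi C_e)(\sigma^*)D$ is principal on $X_K$. On $S$ it is thus the sum of a principal divisor and a vertical divisor. By (4), $\sigma^{e*}-q^e$ kills the vertical one. ∎

So $B$ is a basis of $\bigotimes_i(\sigma^{i*}\mathcal M)^{\otimes P_i}$ on all of $S^\circ$. In this basis, Frobenius is given by
$$F=B^{-1}f^{P(\sigma)}B^{(1)},\qquad \operatorname{div}F=P(\sigma^*)(\Gamma_\Phi+\Delta).\tag{6}$$
We may replace $P$ by a multiple $\widetilde PP$, provided we replace $B$ and $F$ by their $\widetilde P(\sigma)$-th powers.

## 3. The periods of the Frobenius twists

We use the following standard facts [HJ, §3]. Let $\mathbb T=A\widehat\otimes\mathbb C_\infty$.

* The module $H^1_{\mathrm B}(M^\eta,A)$ consists of the $\tau$-invariants of $M^\eta\otimes\mathbb T$. Uniformizability means that $H^1_{\mathrm B}(M^\eta,A)\otimes_A\mathbb T=M^\eta\otimes\mathbb T$.
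* The section $\lambda_\eta$ continues meromorphically to $X^\circ(\mathbb C_\infty)$.
* The section $\sigma^*\lambda_\eta$ is regular and nonzero at the points of $H$. Its values there define the Betti–de Rham comparison.

On $E\otimes_k\mathbb C_\infty=\mathbb C_\infty^H$, the trace is the sum of the coordinates. Therefore
$$\omega_\psi^\eta=\langle\omega_\psi^\eta,u_\eta\rangle_\infty\cdot(\sigma^*\lambda_\eta)(\eta\psi).$$

For $n\ge1$, define $\iota_{n,\psi}:\operatorname{Spec}O_K\to S^\circ$ by $b\otimes x\mapsto\psi(b)x^{q^n}$, and put
$$L_{n,\psi}=\iota_{n,\psi}^*\mathcal M .$$
This is an $O_K$-lattice in the fibre of $\sigma^{n*}M$ at $\psi$. Choose $\omega_{n,\psi}\ne0$ in that fibre, and define the ideal $(\omega_{n,\psi})$ by $O_K\omega_{n,\psi}=(\omega_{n,\psi})L_{n,\psi}$.

For $n\ge1$, no point $\varphi^{(n)}$ lies in $H$. So $\sigma^{n*}\tau$ is an isomorphism at the points of $H$. It sends $\sigma^{(n+1)*}\lambda_\eta$ to $\sigma^{n*}\lambda_\eta$. We can therefore define $p_{n,\psi,\eta}\in\mathbb C_\infty^\times$ by
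$$\omega_{n,\psi}^\eta=p_{n,\psi,\eta}\cdot(\sigma^{n*}\lambda_\eta)(\eta\psi).$$
Define $\Omega_n\in V$ by
$$\Omega_n^{|G|}=\prod_\eta[\operatorname{Nm}\mathfrak c_\eta]^{w}\cdot\prod_\psi\left(\frac{\prod_\eta p_{n,\psi,\eta}}{[\operatorname{Nm}(\omega_{n,\psi})]}\right)^{c_\psi}.\tag{7}$$
Rescaling $\omega_{n,\psi}$ multiplies numerator and denominator by the same norm. So $\Omega_n$ does not depend on this choice, and $\Omega_1=\Omega$.

Fix a finite place $v$, and let $\mathfrak P$ be the chosen prime of $O_K$ above it. Let $e_v$ be its ramification index and $G_{\mathfrak P}$ its decomposition group. For $n\in\mathbb Z$, let $W^n\subset G_{\mathfrak P}$ be the set of elements acting on $O_K/\mathfrak P$ by $x\mapsto x^{q^n}$. This set is empty unless $\deg v\mid n$. In that case it is the inertia coset of $\mathrm{Fr}_v^{n/\deg v}$, and it has $e_v$ elements.

**Lemma 3.** *For $n\ge1$, let $I_n(\psi,\varphi)\subset O_K$ be the ideal generated by all $\psi(b)-\varphi(b)^{q^n}$ with $b\in O_E$. Then*
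$$\operatorname{ord}_{\mathfrak P}I_n(\psi,\varphi)=\#\{g\in W^{-n}:g\psi=\varphi\}.$$
*Let $y$ be a uniformizer at $\psi^{-1}\mathfrak P$. This number is $\operatorname{ord}_{\mathfrak P}\psi(y)$ if $\psi\equiv\varphi^{(n)}\bmod\mathfrak P$, and it is $0$ otherwise.*

*Proof.* If the congruence fails, both sides vanish. Suppose it holds. Then $\psi$ and $\varphi$ induce the same prime of $O_E$, with completed local ring $\kappa[[y]]$.

The maps $\psi$ and $\varphi^{(n)}$ agree on $\kappa$. So the ideal is generated at $\mathfrak P$ by $\psi(y)-\varphi(y)^{q^n}$. Both $\psi(y)$ and $\varphi(y)$ have order $e'$, the ramification index of $\mathfrak P$ over $\psi(E)$. The generator thus has order $e'$.

The set $\{g\in G_{\mathfrak P}:g\psi=\varphi\}$ is a nonempty coset of the decomposition group of $\mathfrak P$ over $\psi(E)$. It maps onto the set of automorphisms of $O_K/\mathfrak P$ that restrict to $x\mapsto x^{q^{-n}}$ on $\psi(\kappa)$. Each fibre of this map has $e'$ elements. ∎

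**Proposition 4.** *For every $\Psi$, every family of cycles and every $n\geq 1$,*
$$\Omega_{n+1}=\Omega_n\,[\mathfrak m_n].$$

*Proof.* By Lemma 1, $\tau$ identifies $\sigma^*\mathcal M$ with $\mathcal M(-\Gamma_\Phi)$. The ideal of $\Gamma_\varphi$ is generated by the elements $b\otimes1-1\otimes\varphi(b)$. Under $\iota_{n,\psi}$ it pulls back to $I_n(\psi,\varphi)$. Hence
$$\tau(L_{n+1,\psi})=\prod_\varphi I_n(\psi,\varphi)^{d_\varphi}\,L_{n,\psi}.$$

Choose $\omega_{n,\psi}=\tau(\omega_{n+1,\psi})$. Then
$$p_{n,\psi,\eta}=p_{n+1,\psi,\eta},\qquad (\omega_{n,\psi})=(\omega_{n+1,\psi})\prod_\varphi I_n(\psi,\varphi)^{d_\varphi}.$$
It follows that
$$\Omega_{n+1}/\Omega_n=\prod_{\psi,\varphi}[\operatorname{Nm}I_n(\psi,\varphi)]^{c_\psi d_\varphi/|G|}.$$
By Lemma 3, the exponent of $\mathfrak p_v$ in the ideal on the right is
$$\frac1{e_v|G|}\sum_{\eta,\psi,\varphi}c_\psi d_\varphi\operatorname{ord}_{\mathfrak P}I_n(\eta\psi,\eta\varphi)=\frac1{e_v}\sum_{g\in W^{-n}}a(g).$$
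This is the exponent of $\mathfrak p_v$ in $\mathfrak m_n$. ∎

## 4. The product expansion

Put $\mathbb T_E=O_E\otimes_A\mathbb T$. This ring is a product of $e$ domains, each with a multiplicative Gauss norm $\|\cdot\|_j$, for $j\in\mathbb Z/e$. These satisfy $\|h^{(1)}\|_{j+1}=\|h\|_j^q$. Let $\|\cdot\|$ be their maximum. The reduction of $\mathbb T_E$ is $O_E\otimes\overline{\mathbb F}_q$.

Through Lemma 1(1), we regard $\lambda_\eta$ as a meromorphic function with $\lambda_\eta=f^\eta\lambda_\eta^{(1)}$.

**Proposition 5.** *Fix any family of cycles. We can choose $P$ to be a positive integer multiple of $P_E$, with $B$ and $F$ as in (6), so that for every $\eta$*
$$\lambda_\eta^{P(\sigma)}=b_\eta\,B^\eta\,U_\eta,\qquad U_\eta=\prod_{n\ge0}(F^\eta)^{(n)} .\tag{8}$$
*Here $b_\eta\in E^\times$ generates $\mathfrak c_\eta^{P(1)}$, and $\|U_\eta-1\|<1$. Moreover, there is $\rho<1$ such that*
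$$|U_\eta^{(n)}(\varphi)-1|_\infty\le\rho^{q^n}\qquad(n\ge1,\ \varphi\in H).\tag{9}$$

*Proof.* **Step 1: making $F$ close to $1$.** Start with $P$ from Lemma 2, multiplied by the class number of $O_E$. Then $\mathfrak c_\eta^{P(1)}=(\beta_\eta)$ for some $\beta_\eta\in E^\times$. Since $\lambda_\eta$ generates $\mathfrak c_\eta(M^\eta\otimes\mathbb T)$, the element
$$\varepsilon_\eta=\lambda_\eta^{P(\sigma)}/(\beta_\eta B^\eta)$$
is a unit of $\mathbb T_E$. It satisfies $\varepsilon_\eta=F^\eta\varepsilon_\eta^{(1)}$.

By (6), $\operatorname{div}F$ has no vertical component, so $\|F^\eta\|_j=1$ for all $j$. Thus $\|\varepsilon_\eta\|_{j+1}=\|\varepsilon_\eta\|_j^q$, which forces all these norms to be $1$. The reduction $\bar\varepsilon_\eta$ is therefore a unit of $O_E\otimes\overline{\mathbb F}_q$.

The divisor of $\bar\varepsilon_\eta$ is supported at infinity, so it is fixed by $\sigma^N$. Hence $\bar\varepsilon_\eta^{(N)}/\bar\varepsilon_\eta$ is locally constant, and has finite order. Choose $\nu\geq1$ divisible by these orders for all $\eta$. Then $\bar\varepsilon_\eta^{\,\nu C_N(\sigma)}$ is $\sigma$-invariant, so it lies in $O_E^\times$.

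Replace $P$ by $\nu C_NP$, and put
$$b_\eta=\beta_\eta^{\nu N}\,\bar\varepsilon_\eta^{\,\nu C_N(\sigma)} .$$
With the new $P,B,F$, the function $U_\eta=\lambda_\eta^{P(\sigma)}/(b_\eta B^\eta)$ satisfies $\|U_\eta-1\|<1$ and $U_\eta=F^\eta U_\eta^{(1)}$. Hence $\|F^\eta-1\|<1$. Iterating the last equation gives (8), because $U_\eta^{(n)}\to1$.

**Step 2: continuation to the points of $H$.** Choose a nonconstant $t\in A$, with image $\theta\in\mathbb C_\infty$. For $c\ge1$, put
$$X[c]=\{z\in X^\circ(\mathbb C_\infty):|t(z)|\le c\}.$$
Then $X[1]=\operatorname{Sp}\mathbb T_E$ and $H\subset X[|\theta|]$. We claim that there is $\rho<1$ with
$$|F^\eta-1|\le\rho\quad\text{on }X[|\theta|^{1/q}].\tag{10}$$

On $X[1]$ this is Step 1. The complement of $X[1]$ is the union of the residue discs of the finitely many points $x\in X(\overline{\mathbb F}_q)$ above $\infty$.

Let $R$ be the valuation ring of the closure of $K$ in $\mathbb C_\infty$, with uniformizer $\pi$. Since $K$ contains all conjugates of $E$, each such $x$ is rational over $R/\pi$. The completed local ring of $X_R$ at $x$ is $R[[y]]$, where $y\in E$ is a uniformizer at $x$. On the residue disc of $x$ we have $|t|=|y|^{-m}$ for some $m\geq1$.

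By (6), the components of $\operatorname{div}F^\eta$ through $x$ are among $y=0$ and the sections $y=\alpha_j$ given by points $\varphi^{(i)}$ with $i\ge0$. These satisfy $|\alpha_j|\le|\theta|^{-1/m}$. Since $R[[y]]$ is factorial,
$$F^\eta=\varepsilon(y)\,y^l\prod_j(1-\alpha_j/y)^{m_j},\qquad \varepsilon\in R[[y]]^\times,\quad l,m_j\in\mathbb Z .$$
The reduction of $F^\eta$ modulo $\pi$ is $1$. Hence $l=0$ and $\varepsilon\equiv1\bmod\pi$. On $X[|\theta|^{1/q}]$ we have $|\alpha_j/y|\le|\theta|^{-(1-1/q)/m}<1$. This proves (10), with one $\rho$ for all $x$ and $\eta$.

For $n\ge1$, every $z\in X[|\theta|]$ has the form $z_0^{(n)}$ with $z_0\in X[|\theta|^{1/q}]$. Then $(F^\eta)^{(n)}(z)=F^\eta(z_0)^{q^n}$. So $\prod_{j\ge n}(F^\eta)^{(j)}$ converges uniformly on $X[|\theta|]$, and it lies within $\rho^{q^n}$ of $1$.

The map $t$ is finite and flat, so every connected component of $X[|\theta|]$ meets $X[1]$. By the identity principle, the product is the continuation of $U_\eta^{(n)}$. This proves (9). ∎

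**Lemma 6.** *Compatible families exist. For such a family and $\delta\in G_\infty$, we have $\mathfrak c_{\delta\eta}=\mathfrak c_\eta$, and $b_{\delta\eta}/b_\eta$ is a root of unity.*

*Proof.* Start with any family. Let $\gamma\in\operatorname{Gal}(k_\infty^{\rm sep}/k_\infty)$ have image $\delta$, and write $\gamma\lambda_\eta=\beta\lambda_{\delta\eta}$ with $\beta\in E^\times$.

The map $\gamma$ is an isometry of $\mathbb T_E$ that fixes $O_E$. Applying it to (8) gives
$$\bigl\|\beta^{P(1)}b_{\delta\eta}/b_\eta-1\bigr\|<1 .$$
Every nonzero element of $E$ has Gauss norm $1$, so
$$b_\eta=\beta^{P(1)}b_{\delta\eta}.\tag{11}$$

If $\delta=1$, then (11) shows that $\beta$ is a root of unity. We therefore obtain a compatible family by choosing one cycle for each coset $G_\infty\eta$ and transporting it.

For a compatible family, every $\beta$ is a root of unity. The assertion on $b_\eta$ then follows from (11). The assertion on $\mathfrak c_\eta$ holds because $\gamma$ preserves integral Betti cohomology. ∎

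## 5. Proof of Theorem B, and the absolute value of $\Omega$

Let $\Psi$ be balanced, and take $P$ and $B$ from Proposition 5. For now the family of cycles is arbitrary.

The module $\bigotimes_iL_{n+i,\psi}^{\otimes P_i}$ is free with basis $\iota_{n,\psi}^*B$, where $B$ is viewed as a section of $\mathcal O(P(\sigma^*)D)$. Write
$$\bigotimes_i\omega_{n+i,\psi}^{\otimes P_i}=\kappa_\psi\cdot\iota_{n,\psi}^*B,\qquad\kappa_\psi\in K^\times .$$
Then $\prod_i(\omega_{n+i,\psi})^{P_i}=(\kappa_\psi)$. By (8),
$$\prod_ip_{n+i,\psi,\eta}^{P_i}=\frac{\eta(\kappa_\psi)}{\eta\psi(b_\eta)\,U_\eta^{(n)}(\eta\psi)} .$$
Substitute these into (7). The norms of $\kappa_\psi$ cancel, and $[\operatorname{Nm}\mathfrak c_\eta]^{P(1)}=\prod_\psi\eta\psi(b_\eta)$. Hence, for all $n\ge1$,
$$\Bigl(\prod_i\Omega_{n+i}^{P_i}\Bigr)^{|G|}=\prod_{\eta,\psi}\eta\psi(b_\eta)^{\,w-c_\psi}\cdot\prod_{\eta,\psi}U_\eta^{(n)}(\eta\psi)^{-c_\psi}.\tag{12}$$
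By (9), the second product has absolute value $1$ and tends to $1$. For the first product, we use the balancing condition in the form
$$\sum_{\delta\in G_\infty}\sum_\psi(w-c_\psi)\,\delta\eta\psi=0\quad\text{in }\mathbb Q[H].\tag{13}$$

**Proof of Theorem B.** Suppose the family is compatible. By Lemma 6, $b_\eta$ is constant on each coset $G_\infty\eta$, up to roots of unity. By (13), the first product in (12) is then $1$ in $V$. So $\prod_i\Omega_{n+i}^{P_i}\to1$.

Proposition 4 gives $\Omega_{n+1}=\Omega\,[\mathfrak m_1\cdots\mathfrak m_n]$. Therefore
$$\Omega^{P(1)}=\lim_{n\to\infty}\prod_i[\mathfrak m_1\cdots\mathfrak m_{n+i}]^{-P_i}.$$
Taking a root, we may replace $P$ by $P_E$. ∎

**The absolute value of $\Omega$.** Let the family again be arbitrary. For $\delta\in G_\infty$ we have $|\delta\varphi(b)|_\infty=|\varphi(b)|_\infty$. So (13) shows that the first product in (12) has absolute value $1$. The numbers $h_n=\log|\Omega_n|_\infty$ thus satisfy
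$$\sum_iP_ih_{n+i}=0\qquad(n\ge1).$$
Consequently $h(T)=\sum_{n\ge1}h_nT^{n-1}$ is a rational function whose denominator divides $T^{\deg P}P(1/T)$. Since $P(1)\neq0$, it is regular at $T=1$.

With $T=q^{-s}$, Proposition 4 gives
$$-Z^\infty(a^*,s)=\sum_{n\ge1}T^n\log|[\mathfrak m_n]|_\infty=\sum_{n\ge1}(h_{n+1}-h_n)T^n=(1-T)h(T)-h_1 .$$
Hence $Z^\infty(a^*,s)$ is regular at $s=0$, and
$$\log|\Omega|_\infty=Z^\infty(a^*,0).\tag{14}$$

## 6. Proof of Theorem A

The remaining input is the local formula of Hartl and Singh [HS1, Theorem 1.3 and Erratum]. Their discriminant term is absorbed here by the trace in the definition of $\lambda_\eta$. Since normalizations matter, we include a proof in our notation.

**Proposition 7 (Hartl–Singh).** *For $v\ne\infty$,*
$$-\frac{x_v}{\log q_v}=Z_v(a,1)-\mu_v(a)+\frac1{|G|}\sum_{\eta,\psi}c_\psi\Bigl(v\bigl(\eta(\omega_\psi)\bigr)-v\bigl(\eta\psi(\mathfrak c_\eta)\bigr)\Bigr),$$
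*where $\eta(\omega_\psi)$ is the conjugate of the ideal $(\omega_\psi)$.*

*Proof.* We recall the definition of the $v$-adic period [HS1, §1], [HK, §4]. A class in $H^1_v(M,A_v)$ is a $\tau$-invariant section of the completion of $M_{\mathbb C_v}$ along $v$. The comparison map applies $\tau^{-1}$ to this section and expands the result at the diagonal point. The period is a Laurent series in $z-\zeta$, where $z$ is a uniformizer at $v$ and $\zeta$ is its image in $\mathbb C_v$. Its valuation is by definition that of its leading coefficient.

Put $a_\psi(g)=d_{g\psi}$. Let $i(g)=\operatorname{ord}_{\mathfrak P}(g\varpi-\varpi)$ for $g\in W^0$, where $\varpi$ is a uniformizer at $\mathfrak P$. Extend the usual formulas for $Z_v$ and $\mu_v$ to $a_\psi$:
$$Z_v(a_\psi,1)=\frac1{e_v}\sum_{n\ge1}q^{-n}\sum_{g\in W^n}a_\psi(g),\qquad
\mu_v(a_\psi)=\frac1{e_v}\sum_{1\neq g\in W^0}i(g)\bigl(a_\psi(1)-a_\psi(g)\bigr).$$
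It suffices to prove
$$v\bigl(\langle\omega_\psi,u_1\rangle_v\bigr)=Z_v(a_\psi,1)-\mu_v(a_\psi)+v\bigl((\omega_\psi)\bigr)-v\bigl(\psi(\mathfrak c_1)\bigr).\tag{15}$$
The proposition follows by applying (15) to each $M^\eta$ and averaging.

*The invariant section.* Let $R$ be the completion of $O_K$ at $\mathfrak P$. Let $\psi^{-1}\mathfrak P$ have degree $m$ over $\mathbb F_q$ and uniformizer $y$. The completed local ring of $X_R$ at the reduction of $\psi$ is $R[[y]]$. In a local basis $s$ of $\mathcal M$, the $m$-fold iterate of $\tau$ is a unit times
$$\prod_{(j,\varphi)}\bigl(y-\varphi(y)^{q^j}\bigr)^{d_\varphi}.$$
The product runs over the pairs with $0\le j<m$ and $\varphi^{(j)}\equiv\psi\bmod\mathfrak P$.

For $\alpha=\varphi(y)^{q^j}$, choose $\ell_\alpha=\sum l_\nu y^\nu\in\mathbb C_v[[y]]^\times$ with $\ell_\alpha^{(m)}=(y-\alpha)\ell_\alpha$. An $O_E\otimes_AA_v$-generator of $H^1_v(M,A_v)$ has component $\ell s$ at this point, where
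$$\ell=\varepsilon\prod_{(j,\varphi)}\ell_\alpha^{-d_\varphi},\qquad \varepsilon/\varepsilon^{(m)}\in R[[y]]^\times .$$
Comparing coefficients shows that $\varepsilon\in O_{\mathbb C_v}[[y]]^\times$.

The coefficients of $\ell_\alpha$ satisfy $l_0^{q^m-1}=-\alpha$ and $l_\nu^{q^m}+\alpha l_\nu=l_{\nu-1}$. Therefore $v(l_\nu)=q^{-m\nu}v(\alpha)/(q^m-1)$. Since $v(\alpha)=q^jv(\psi y)$ with $j<m$, the constant term strictly dominates at $y=\psi(y)$. So
$$v\bigl(\ell_\alpha(\psi y)\bigr)=\frac{q^j\,v(\psi y)}{q^m-1}=v(\psi y)\sum_{n\ge1,\ n\equiv-j\ (m)}q^{-n}.$$
For $n\equiv-j\pmod m$, the congruence $\varphi^{(j)}\equiv\psi$ is equivalent to $\varphi\equiv\psi^{(n)}$. Lemma 3, with $\psi$ and $\varphi$ interchanged, now gives
$$-v\bigl(\ell(\psi y)\bigr)=Z_v(a_\psi,1).$$

*The period.* Let $s'$ be a local basis of $\sigma^*\mathcal M$. Then $\tau s'$ is a unit times $\prod_{\varphi\equiv\psi}(y-\varphi y)^{d_\varphi}s$. The class $\lambda_1$ is $c$ times a generator of $H^1_v(M,A_v)$, where $c$ generates $\mathfrak c_1$ above $v$. Up to a factor of valuation zero, the period is therefore
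$$(\omega_\psi/s')\cdot c^{-1}\ell^{-1}\prod_{\varphi\equiv\psi}(y-\varphi y)^{d_\varphi}.$$

The derivative $dz/dy$ generates the local different. Its valuation at $\psi$ is thus $\sum_{\varphi\equiv\psi,\ \varphi\ne\psi}v(\psi y-\varphi y)$. So the leading coefficient of the last product, with respect to $z-\zeta$, has valuation
$$\sum_{\varphi\equiv\psi,\ \varphi\ne\psi}(d_\varphi-d_\psi)\,v(\psi y-\varphi y).$$
For these $\varphi$ we have
$$\operatorname{ord}_{\mathfrak P}(\psi y-\varphi y)=\sum_{g\in W^0,\ g\psi=\varphi}i(g).$$
This is Tate's identity in the proof of [Se, IV §1, Proposition 3]; that proof does not use normality of the subgroup. The previous sum is therefore $-\mu_v(a_\psi)$, which proves (15). ∎

**Proof of Theorem A.** Regularity at $s=0$ was proved in §5. Compatible families exist by Lemma 6.

Substitute Proposition 7 into (1). The terms $Z_v$ and $\mu_v$ cancel, leaving
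$$\Sigma=x_\infty-Z^\infty(a^*,0)-\frac1{|G|}\sum_\psi c_\psi\log\bigl|[\operatorname{Nm}(\omega_\psi)]\bigr|_\infty+\frac1{|G|}\sum_{v\neq\infty}\sum_{\eta,\psi}c_\psi\,v\bigl(\eta\psi(\mathfrak c_\eta)\bigr)\log q_v .$$
On the other hand, (3) gives
$$\log|\Omega|_\infty=x_\infty-\frac1{|G|}\sum_\psi c_\psi\log\bigl|[\operatorname{Nm}(\omega_\psi)]\bigr|_\infty+\frac w{|G|}\sum_{v\neq\infty}\sum_{\eta,\psi}v\bigl(\eta\psi(\mathfrak c_\eta)\bigr)\log q_v .$$
Subtracting and using (14) yields (2).

For a compatible family, $\mathfrak c_\eta$ is constant on each coset $G_\infty\eta$. Then (13) shows that the right side of (2) is zero. ∎

## 7. Sharpness and examples

**Proposition 8.**

1. *The CM type $\Phi$ is balanced.*
2. *Every $\Psi\in\mathbb Q[H]$ has the same class function $a$ as its orthogonal projection onto the space of balanced elements. In particular, $Z^\infty(a^*,s)$ never has a pole at $s=0$.*
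3. *If $\Psi$ is not balanced, then $\Sigma$ takes infinitely many values on compatible families.*

Part 2 answers the question about poles raised after Convention 1.4 of [HS1].

*Proof.* (1) The $G_\infty$-orbits $H_x\subset H$ correspond to the places $x\mid\infty$ of $E$. By Proposition 5, $F^\eta$ reduces to $1$ at $\infty$, so its divisor reduces to zero. Take the degree of the part lying over $x$. By (6),
$$P(1)\Bigl(\sum_{\eta\varphi\in H_x}d_\varphi+\deg_x\Delta\Bigr)=0,$$
where $\deg_x\Delta$ is the degree of the part of $\Delta|_{X_K}$ over $x$.

So $\sum_{\eta\varphi\in H_x}d_\varphi$ is independent of $\eta$. Averaging over $G$ shows that it equals $|H_x|\,w(\Phi)$. This is the balancing condition.

(2) For the standard inner product on $\mathbb Q[H]$,
$$a(g)=\frac1{|G|}\sum_\eta\langle\eta^{-1}g^{-1}\eta\Phi,\Psi\rangle .$$
The balanced elements form a $G$-stable subspace, and it contains $\Phi$ by (1). So $a$ depends only on the projection of $\Psi$. Theorem A, applied to this projection, gives the statement about poles.

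(3) For some $\eta$, the element $\sum_{\delta\in G_\infty}\delta\eta\Psi=\sum t_\varphi\varphi$ is $G_\infty$-invariant but has nonconstant coefficients. By the unit theorem, there is $\varepsilon\in O_E^\times$ with $\sum t_\varphi\log|\varphi(\varepsilon)|_\infty\ne0$.

Multiply all the cycles $u_{\delta\eta}$, for $\delta\in G_\infty$, by $\varepsilon^j$. This preserves compatibility and every $x_v$ with $v\neq\infty$. It changes $x_\infty$ by $j$ times a nonzero constant. ∎

The following two checks are not used in the proofs.

**The Carlitz motive.** Here $\mathfrak m_n=(\theta^{q^n}-\theta)$ and $P_E=T-q$. Put $L_n=\prod_{j=1}^n(\theta^{q^j}-\theta)$. Theorem B says
$$\widetilde\pi^{\,q-1}=\lim_{n\to\infty}L_{n+1}/L_n^q$$
up to a root of unity. This is Carlitz's product formula for his period $\widetilde\pi$.

**The last example of [KP].** Take $q=3$ and $E=K=k(\nu)$, where $\nu^2=\theta^3-\theta-1$. Let $M$ be the motive of the Drinfeld module $\theta+(\nu^3+\nu)\tau+\tau^2$, and let $\Psi=\Phi$. Then $a$ is the indicator function of $1\in G$.

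The zeta function of $O_E$ is $(1-3T+3T^2)/(1-3T)$, so (14) gives $\deg\Omega=-3/4$. The first three factors in Theorem B are
$$[\mathfrak m_1]=1,\qquad[\mathfrak m_2]=\theta^3-\theta,\qquad[\mathfrak m_3]=\nu(\nu^2-1)(\nu^6-\nu^2-1).$$
The one-unit part of $[\mathfrak m_1\mathfrak m_2\mathfrak m_3]^{-1}$ is
$$1+\theta^{-2}+\theta^{-3}+\theta^{-4}-\theta^{-5}+O(\theta^{-6}).$$
Both the degree and these coefficients agree with the period computed numerically in [KP],
$$\pi_1=-\sqrt{-1}\;\theta^{-3/4}\bigl(1+\theta^{-2}+\theta^{-3}+\theta^{-4}-\theta^{-5}+\cdots\bigr).$$
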